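# The Renner monoid of every reductive monoid is shellable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bruhat–Chevalley order on the Renner monoid of an arbitrary reductive monoid is lexicographically shellable. Every open interval is a ball or a sphere, and this determines the Möbius function.

## 1. Introduction

Let $M$ be a reductive monoid over an algebraically closed field, that is, an irreducible affine algebraic monoid with reductive unit group $G$. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with Weyl group $W$. The *Renner monoid* $R=\overline{N_G(T)}/T$ indexes the $B\times B$-orbits in $M$. Its *Bruhat–Chevalley order* is
$$\sigma\le\theta\iff B\sigma B\subseteq\overline{B\theta B}.$$

Whether this poset is always shellable is a question that goes back to Putcha's work [P2]. Can states it as an open problem in [C2]; see also [C1]. The best previous results known to me are the following.

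* **Groups.** For $M=G$, shellability is due to Björner and Wachs [BW1]. Dyer [D] gave another proof using Hecke algebras.
* **Toric monoids.** Here $R$ is the face lattice of a cone, and shellability is due to Bruggesser and Mani [BM]; see also [BW2].
* **One $W\times W$-orbit.** Putcha [P2] proved that each orbit is a retract of a lexicographically shellable "universal orbit". Aker, Can and Taşkın [ACT] computed the Möbius function inside an orbit.
* **The wonderful compactification.** Chen and Dyer [CD] proved shellability of its poset of $B\times B$-orbits.
* **All $n\times n$ matrices.** Can [C1] proved that the rook monoid is EL-shellable.

We settle the general case. We do not assume that $M$ is normal or has a zero.

**Theorem 1.** *For every reductive monoid, $R$ is graded and dual CL-shellable. In particular, the order complex of every interval of $R$ is shellable, and is Cohen–Macaulay over every field.*

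**Theorem 2.** *Let $[\sigma,\theta]\subseteq R$ have length $d\ge2$. If all its subintervals of length two have four elements, then the order complex of $(\sigma,\theta)$ is a PL sphere of dimension $d-2$, and $\mu(\sigma,\theta)=(-1)^d$. Otherwise it is a PL ball of dimension $d-2$, and $\mu(\sigma,\theta)=0$.*

*Dual CL-shellable* means the following [BW1, BW2]. Covers are labelled in a totally ordered set, and a label may depend on the saturated chain leading down to that cover from the top of $R$. Fix any such chain down to $\theta$, and any $\sigma<\theta$. Then exactly one saturated chain from $\theta$ down to $\sigma$ has strictly increasing labels, and it lexicographically precedes all the others. Can [C1] expects that for normal $M$ the labels can be made independent of the chain (EL-shellability). We do not prove that refinement.

**Method.** In constructing the generic Hecke algebra of $R$, Godelle [G] treats $R$ as a Coxeter system enlarged by idempotents, and uses a normal form together with the monotonicity of the type maps ((R2) below) to carry Coxeter-group arguments across different $W\times W$-orbits.

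We apply the same standard properties to the Bruhat–Chevalley order, which [G] does not consider. They let us straighten suitable chains of $R$ into a flag of faces of a cone together with a Bruhat chain in $W$. A single broken line then supplies both a Bruggesser–Mani shelling for the flag and one of Dyer's reflection orders for the Bruhat chain.

## 2. Background

### 2.1 Weyl groups

Give $V=X(T)\otimes\mathbb R$ a $W$-invariant inner product. Let $\Phi^+$ be the positive roots, $S$ the simple reflections and $\alpha_s$ the simple roots. For $J\subseteq S$ we have the parabolic subgroup $W_J$ and its root system $\Phi_J$. Put $\operatorname{Inv}(w)=\{\beta\in\Phi^+:w\beta<0\}$. Call $w$ *$J$-minimal* or *$J$-maximal* if it is minimal or maximal in $wW_J$.

We use the subword and lifting properties of Bruhat order, and the fact that passing to minimal coset representatives preserves order [BB]. We also use
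$$\ell(xw^{-1})=|\operatorname{Inv}(x)\triangle\operatorname{Inv}(w)|,\qquad xs_\beta w^{-1}<xw^{-1}\iff\beta\in\operatorname{Inv}(x)\triangle\operatorname{Inv}(w). \tag{1}$$

**The Björner–Wachs labelling** ([BW1], [BB, §2.7]). Let $u_0\le u$ be $J$-minimal, and fix a reduced word for $u$. A saturated chain of $J$-minimal elements from $u$ down to $u_0$ deletes letters one at a time. Label it by the positions deleted. Exactly one such chain is increasing, and it is lexicographically first.

**Dyer's labelling** [D]. A *reflection order* $\prec$ on $\Phi^+$ is the order in which a minimal gallery from the antidominant to the dominant chamber crosses the walls. It has these properties:

* It orders the positive roots in any plane by angle.
* Its reverse and its restrictions to the sets $\Phi_J^+$ are reflection orders.
* Each initial segment has the form $\beta_i=s_1\cdots s_{i-1}\alpha_{s_i}$, $1\le i\le d$, for a reduced word $s_1\cdots s_d$.

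Label the cover $z\lessdot zs_\beta$ by $\beta$. Dyer's theorem says that every Bruhat interval has exactly one maximal chain whose labels increase upwards, and that its first label is the smallest label of an atom. Multiplying by the longest element and reversing $\prec$ shows that its last label is the largest label of a coatom.

**Lemma 3.**

(a) *Let $D$ be an initial segment of a reflection order on $\Phi_J^+$, and let $w\in W_J$. The following are equivalent: $\operatorname{Inv}(w)\subseteq D$; all coatoms of $[1,w]$ have labels in $D$; the increasing chain of $[1,w]$ has all its labels in $D$.*

(b) (Deodhar's lemma.) *If $v$ is $J$-minimal and $v\le y$, then $vW_J\cap[v,y]$ has a greatest element.*

*Proof.* (a) Each condition clearly implies the next. Assume the last, and let $c=s_1\cdots s_d$ correspond to $D$. Then $w=s_{\beta_{i_1}}\cdots s_{\beta_{i_r}}$ with $i_1<\dots<i_r$ and $r=\ell(w)$. So $wc$ is obtained from $c$ by deleting $r$ letters. Hence $|\operatorname{Inv}(w)\triangle D|=\ell(wc)\le d-r$, which forces $\operatorname{Inv}(w)\subseteq D$.

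(b) Take a reflection order beginning with $\Phi_J^+$. If $z$ is maximal in $vW_J\cap[v,y]$, the increasing chains of $[v,z]$ and $[z,y]$ concatenate to the increasing chain of $[v,y]$. This determines $z$. ∎

### 2.2 Idempotents and the weight cone

We recall standard facts from [P1, R]. Embed $M$ as a closed submonoid of $\operatorname{End}(U)$. The weights of $U$ generate a $W$-stable polyhedral cone in $V$.

The idempotents of $R$ correspond to the faces $F$ of this cone, ordered by inclusion. The idempotent $e_F$ projects onto the sum of the weight spaces with weights in $F$. We have $we_Fw^{-1}=e_{wF}$, and $we_F=e_F$ exactly when $w$ fixes $F$ pointwise.

Let $\kappa_F$ be the sum of the weights of $e_FU$, with multiplicities. It lies in the relative interior of $F$, and $\kappa_{wF}=w\kappa_F$.

The faces $f$ with $Be_f=e_fBe_f$ form a transversal $\Lambda$ for the action of $W$ on faces. For $f\in\Lambda$ the subspace $e_fU$ is $B$-stable. Its top exterior power is then a highest weight line, so $\kappa_f$ is dominant.

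For $f\in\Lambda$, let $K(f)$ be the set of simple reflections fixing $f$ pointwise. Let $I(f)$ be the set of the remaining simple reflections that stabilise $f$. These are $\lambda_\star$ and $\lambda^\star$ in [G]. The following properties are those of a Renner–Coxeter system [G, §1.2].

* **(R1)** The stabiliser of $f$ is $W_{I(f)}\times W_{K(f)}$. Its pointwise stabiliser is $W_{K(f)}$.
* **(R2)** If $e\subseteq f$ in $\Lambda$, then $I(e)\subseteq I(f)$ and $K(f)\subseteq K(e)$.
* **(R3)** Every chain of faces is $W$-conjugate to a chain in $\Lambda$.
* **(R4)** Every element of $R$ is uniquely $ue_f\tilde v^{-1}$, where $f\in\Lambda$, $u$ is $K(f)$-minimal, and $\tilde v$ is $(I(f)\cup K(f))$-minimal.

Thus $\Phi_{I(f)}\subseteq\operatorname{span}f$ and $\Phi_{K(f)}\perp\operatorname{span}f$. The vector $\kappa_f$ is orthogonal to both subsystems, and pairs positively with every other positive root.

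Put $\Phi(wf)=w\Phi_{I(f)}$. By (R2) and (R3), $F'\subseteq F$ implies $\Phi(F')\subseteq\Phi(F)$.

### 2.3 The order

The theorem of Pennell, Putcha and Renner ([PPR]; see also [P2]) says that, for elements in the form (R4), $xe_e\tilde y^{-1}\le ue_f\tilde v^{-1}$ if and only if $e\subseteq f$ and
$$x\le uw,\quad \tilde vw\le\tilde y\qquad\text{for some } w\in W_{I(f)\cup K(f)}W_{K(e)}.$$

We replace $\tilde v$ by the maximal element $v$ of $\tilde vW_{K(f)}$. From now on an element of $R$ is a **triple**
$$\theta=(u,f,v)=ue_fv^{-1},$$
where $u$ is $K(f)$-minimal, and $v$ is $K(f)$-maximal and $I(f)$-minimal. The criterion becomes
$$(x,e,y)\le(u,f,v)\iff e\subseteq f\ \text{ and }\ x\le uw,\ \ vw\le y\ \text{ for some }w\in W_{I(f)}. \tag{2}$$

To see this, use (R2) to write the element in the original criterion as $w_1w_2$, with $w_1\in W_{I(f)}$ and $w_2\in W_{K(e)}$. Since $x$ is $K(e)$-minimal, the condition $x\le uw_1w_2$ does not depend on $w_2$. Some $w_2$ satisfies $\tilde vw_1w_2\le\tilde y$ exactly when $vw_1W_{K(e)}\le yW_{K(e)}$, that is, when $vw_1\le y$.

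For $\theta=(u,f,v)$ define
$$\operatorname{rk}\theta=\dim f+\ell(u)-\ell(v),\qquad F(\theta)=uf,\qquad g(\theta)=vu^{-1}.$$
Since $\theta=e_{F(\theta)}g(\theta)^{-1}$, the pair $(F(\theta),g(\theta))$ determines $\theta$.

## 3. Steps and straightening

Let $\sigma=(x,e,y)\le\theta=(u,f,v)$, with $w$ as in (2). Then
$$\operatorname{rk}\theta-\operatorname{rk}\sigma=(\dim f-\dim e)+\big(\ell(u)+\ell(w)-\ell(x)\big)+\big(\ell(y)-\ell(vw)\big).$$
All three terms are nonnegative. The second vanishes exactly when $x=uw$ with lengths adding. If the first and third vanish, then $w=1$, because $y$ is $I(f)$-minimal. So $\operatorname{rk}$ is strictly increasing.

Call $\theta\to\sigma$ a **step** if the rank difference is $1$. There are three mutually exclusive kinds.

* A **deletion** has $e=f$, $y=v$ and $x\lessdot u$.
* A **facet step** has $e$ a facet of $f$, $x=uw$ with lengths adding, and $y=vw$. Then $F(\sigma)$ is a facet of $F(\theta)$, and $g(\sigma)=g(\theta)$.
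* A **reflection step** has $e=f$, $x=uw$ with lengths adding, and $vw\lessdot y=vws_\beta$ with $\beta>0$. Then $F(\sigma)=F(\theta)$ and $g(\sigma)=g(\theta)s_\alpha$, where $\alpha=x\beta$. We call $\alpha$ the *root* of the step.

In a reflection step, $\beta\notin\Phi_{I(f)}$ because $y$ is $I(f)$-minimal, and $\beta\notin\Phi_{K(f)}$ because $vw$ is $K(f)$-maximal. Hence $\langle\kappa_{F(\theta)},\alpha\rangle>0$.

**Lemma 4 (straightening).** *Let $\theta_0\to\dots\to\theta_n=(x,e,y)$ be a sequence of steps with no deletion, where $\theta_i=(u_i,f_i,v_i)$. Then $x=u_iw_i$ with $w_i\in W_{I(f_i)}$ and lengths adding. In particular $F(\theta_i)=xf_i$.*

*Put $y_i=v_iw_i=g(\theta_i)x$. At a facet step $y_{i+1}=y_i$. At a reflection step with root $\alpha$ we have $y_i\lessdot y_{i+1}=y_is_\beta$, where $\beta=x^{-1}\alpha$ satisfies $\langle\kappa_{f_i},\beta\rangle>0$.*

*Proof.* We have $u_{i+1}=u_iz_i$ with $z_i\in W_{I(f_i)}$ and lengths adding. By (R2), $w_i=z_i\cdots z_{n-1}$ lies in $W_{I(f_i)}$, and lengths add in $x=u_iw_i$. Therefore
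$$\ell(y_i)=\ell(v_i)+\ell(x)-\ell(u_i)=\ell(x)+\dim f_i-\operatorname{rk}\theta_i .$$
The rest follows from the effect of a step on $g$. ∎

## 4. The labelling

### 4.1 Tracks

Consider a parametrised line $m(t)=m(0)+t\kappa_F$ in $\operatorname{span}F$. For a facet $F'$ of $F$, let $n_{F'}\in\operatorname{span}F$ be the inner normal, scaled so that $\langle n_{F'},\kappa_F\rangle=1$. The line meets $\operatorname{span}F'$ at the *facet time*
$$\tau(m,F')=-\langle n_{F'},m(0)\rangle .$$
Let $m|F'$ be the line in $\operatorname{span}F'$ with velocity $\kappa_{F'}$ that agrees with $m$ at this time.

For each face $F$ we choose an *initial line* $m_F(t)=q_F+t\kappa_F$, with $q_F\in\operatorname{span}F$. A **track** is any of the finitely many lines obtained from an initial line by repeating the operation $m\mapsto m|F'$. Each track belongs to a face. We also choose a regular dominant vector $\nu\in V$. The choices are to satisfy three conditions.

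* **(T1)** If $m$ is a track of $F$ and $\alpha\in\Phi(F)\cap\Phi^+$, then $\langle m(t)+\nu,\alpha\rangle<0$ for all $t$. In particular $\langle m(t),\alpha\rangle<0$.
* **(T2)** The facet times of a track are distinct, and those of $m|F'$ differ from $\tau(m,F')$.
* **(T3)** For each track $m$, the functions $t\mapsto\langle m(t)+\nu,\alpha\rangle$, $\alpha\in\Phi^+$, are not identically zero. No two have a common zero, and none vanishes at a facet time of any track.

Such choices exist. Fix a regular dominant $\nu_0$. Take $q_F$ near the orthogonal projection of $-2\nu_0$ onto $\operatorname{span}F$, and take $\nu$ near $\nu_0$. Then (T1) holds for initial lines. It passes from $m$ to $m|F'$, because $\Phi(F')\subseteq\Phi(F)$ and $\kappa_{F'}\perp\Phi(F')$.

Along a flag starting at $F$, the point at which the track of a face $F'$ is created is a surjective linear function of $q_F$ with values in $\operatorname{span}F'$. The normals of the facets of $F'$ are distinct and nonzero. So (T2) holds for generic $q_F$. With the tracks fixed, (T3) holds for generic $\nu$.

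### 4.2 Labels

A **state** at $\theta=(u,f,v)$ consists of a reduced word for $u$, with its positions numbered increasingly, and a track $m$ of $F(\theta)$. Each step $\theta\to a$ receives a label and produces a state at $a$.

| Step | Label | New track |
|---|---|---|
| deletion of the letter in position $i$ | $(0,i)$ | the initial line of $F(a)$ |
| facet step | $(1,\tau(m,F(a)))$ | $m\vert F(a)$ |
| reflection step with root $\alpha$ | $(1,t)$, where $\langle m(t)+\nu,\alpha\rangle=0$ | $m$ |

After a deletion we keep the remaining word with its numbering. After any other step we use a reduced word fixed in advance. Labels are ordered lexicographically, and we call $t$ the *time* of a label $(1,t)$.

By (T2) and (T3), distinct steps from a given state have distinct labels. Fixing a state at the top of $R$ labels all descending sequences of steps from the top.

### 4.3 Increasing flags

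Let $f'\in\Lambda$ be a facet of $f\in\Lambda$, with normal $n$. Then
$$\langle n,\alpha_s\rangle\le0\qquad(s\in I(f)). \tag{3}$$
Indeed, if $s$ stabilises $f'$, then $sn=n$. Otherwise $s\kappa_{f'}=\kappa_{f'}-c\alpha_s$ with $c>0$. This vector lies in $f$, and pairing it with $n$ gives (3).

**Lemma 5.** *Let $e\subseteq f$ in $\Lambda$, let $x$ be $K(e)$-minimal, and let $m$ be a track of $xf$. There is exactly one saturated flag $xf=F_0\supset\dots\supset F_k=xe$ for which the times*
$$\tau_j=\tau(m_{j-1},F_j),\qquad\text{where } m_0=m,\quad m_j=m_{j-1}|F_j,$$
*increase. The facet $F_1$ has the smallest time among the facets of $F_0$ containing $xe$. Moreover $F_j=xf_j$ with $f_j\in\Lambda$.*

*Proof.* The first two assertions are the Bruggesser–Mani argument. Put $E=xe$. For $F\supseteq E$ set
$$C(F)=F+\operatorname{span}E=\{z\in\operatorname{span}F:\langle n_{F'},z\rangle\ge0\text{ for all facets }F'\supseteq E\text{ of }F\}.$$
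A facet $F_1\supseteq E$ has the smallest time exactly when $-m(\tau_1)\in C(F_0)$. In that case $-m_1(\tau_1)\in C(F_0)\cap\operatorname{span}F_1=C(F_1)$. By (T2), all facets of $F_1$ containing $E$ then have time greater than $\tau_1$. So choosing the smallest time at each stage gives an increasing flag.

Conversely, for any increasing flag,
$$-m(\tau_1)=-m_k(\tau_k)+\sum_{j=1}^{k-1}(\tau_{j+1}-\tau_j)\kappa_{F_j}\in C(F_0).$$
So $F_1$ has the smallest time, and uniqueness follows by induction.

By (R3), $F_1=xwf_1$, where $e\subseteq f_1\subset f$ in $\Lambda$ and $w$ stabilises $e$ and $f$. Put $L=K(e)\cap I(f)$. The common stabiliser of $e$ and $f$ is generated by $L\cup I(e)\cup K(f)$. By (R1) and (R2), the reflections in $I(e)\cup K(f)$ commute with those in $L$ and stabilise $f_1$. So we may take $w\in W_L$.

Let $n$ be the normal of $f_1$ in $f$. By (3), $wn-n$ is a nonnegative combination of the $\alpha_s$ with $s\in L$. For these $s$ we have $x\alpha_s>0$, so $\langle x\alpha_s,m(0)\rangle<0$ by (T1). Hence $\tau(m,xf_1)\le\tau(m,xwf_1)$, which forces $F_1=xf_1$. Now apply induction. ∎

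## 5. Increasing chains

**Proposition 6.** *Let $\sigma=(x,e,y)\le(u,f,v)$, and let $m$ be a track of $xf$. There is exactly one pair consisting of a triple $(u_0,f,v)$ and a deletion-free sequence of steps from it to $\sigma$ whose labels, starting from $m$, increase. The element $u_0$ satisfies $u_0\le u$, and depends on neither $m$ nor $u$.*

By Lemma 4, any such sequence starts at the face $xf$, so the statement makes sense.

*Proof.* Write $I=I(f)$ and $D=\operatorname{Inv}(x)\cap\Phi_I$.

**Step 1: a reflection order.** Take the flag of Lemma 5, and put $\tau_0=-\infty$ and $\tau_{k+1}=+\infty$. For real $t$ with $\tau_j\le t<\tau_{j+1}$, define
$$f(t)=f_j,\qquad p(t)=x^{-1}(m_j(t)+\nu),\qquad N_t=\{\beta\in\Phi^+:\langle p(t),\beta\rangle>0\}.$$
The path $p$ is continuous, and its velocities $\kappa_{f_j}$ are dominant. So $N_t$ grows with $t$. By (T3) it gains one root at a time, and never at a time $\tau_j$. For every $t$,
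$$\Phi^+_{K(f(t))}\subseteq N_t,\qquad N_t\cap\Phi_{I(f(t))}=\operatorname{Inv}(x)\cap\Phi_{I(f(t))}. \tag{4}$$
For the first assertion, let $\beta\in\Phi^+_{K(f(t))}$. Then $\langle p(t),\beta\rangle=\langle\nu,x\beta\rangle$, which is positive because $K(f(t))\subseteq K(e)$ and $x$ is $K(e)$-minimal. The second assertion is (T1).

Call a positive root *early* if it lies in every $N_t$, *late* if it lies in none, and *crossed* otherwise. By (4), the early roots are $\Phi^+_{K(f)}\cup D$, and the late roots are $\Phi^+_{I(e)}\setminus D$.

Extend the gallery traversed by $p$ by minimal galleries from the antidominant chamber and to the dominant chamber. The result crosses each wall once. It therefore defines a reflection order $\prec$: first the early roots, then the crossed roots in order of crossing time, then the late roots.

**Step 2: the element $u_0$.** The set
$$\{w\in W_I: vw\le y,\ xw^{-1}\le u\}$$
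is nonempty. Indeed, if $w'$ is a witness in (2), the subword property gives $x=u''w''$ with $u''\le u$ and $w''\le w'$, and $w''$ belongs to the set. Choose $w$ in the set with $\ell(xw^{-1})$ minimal, and put $u_0=xw^{-1}$. This choice does not involve $m$.

By (1), minimality has two consequences:

* $\operatorname{Inv}(w)\subseteq D$.
* No atom of $[vw,y]$ has its label in $D$.

In either case an offending root $\beta$ would let us replace $w$ by $ws_\beta$. Since $vw$ is $K(f)$-maximal, no atom of $[vw,y]$ has an early label.

By Lemma 3(a), the increasing chain of $[v,vw]$ has its labels in $D$. It therefore concatenates with the increasing chain of $[vw,y]$ to give the increasing chain $\Gamma$ of $[v,y]$. Thus the early part of $\Gamma$ ends at $vw$. No label of $\Gamma$ is late, because its last label lies in $\operatorname{Inv}(y)$ and $y$ is $I(e)$-minimal.

**Step 3: existence.** Let $y(t)$ be the endpoint of the part of $\Gamma$ with labels in $N_t$. Then $y(t)=vw$ for $t\ll0$, and $y(t)=y$ for $t\gg0$. By Dyer's theorem:

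(i) no atom of $[y(t),y]$ has its label in $N_t$;

(ii) every coatom of $[v,y(t)]$ has its label in $N_t$.

The element $y(t)$ is $K(f(t))$-maximal. Otherwise $y(t)s>y(t)$ for some $s\in K(f(t))\subseteq K(e)$. Since $ys<y$, lifting gives $y(t)s\le y$. This contradicts (i) and (4).

Put $J=I(f(t))\subseteq I$, and write $y(t)=v(t)w(t)$, where $v(t)$ is $J$-minimal and $w(t)\in W_J$. Since $v$ is $J$-minimal, $v\le v(t)$. By (ii), all coatoms of $[1,w(t)]$ have labels in $N_t\cap\Phi_J$. Lemma 3(a) and (4) now give $\operatorname{Inv}(w(t))\subseteq\operatorname{Inv}(x)$.

So $x=u(t)w(t)$ with lengths adding. As $W_J$ fixes the roots of $\Phi_{K(f(t))}$, we obtain a triple
$$\theta(t)=(u(t),f(t),v(t)),\qquad\operatorname{rk}\theta(t)=\dim f(t)+\ell(x)-\ell(y(t)).$$
It equals $(u_0,f,v)$ for $t\ll0$ and $\sigma$ for $t\gg0$. Each time $f(t)$ or $y(t)$ changes, the rank drops by one.

We check that each change is a relation in $R$. Use one prime for values just before the change and two primes for values just after. Put $z=w'(w'')^{-1}$. Then $z\in W_{I(f')}$ by (R2), and $u''=u'z$.

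* If the face changes, then $v''=v'z$.
* Otherwise $y''=y's_\beta$, where $\beta$ is being crossed, so $\beta\notin\Phi_{I(f')}$. Then $w''\beta>0$ and $v''w''\beta<0$. Hence $v'z=v''s_{w''\beta}<v''$.

By (2), we have a facet step in the first case, and a reflection step with root $x\beta$ in the second. The time of each label is the time at which the change occurs. So the labels increase.

**Step 4: uniqueness.** Take any increasing deletion-free sequence from some $(u^*,f,v)$ to $\sigma$. Its facet times increase, so its flag is that of Lemma 5.

By Lemma 4, $x=u^*w^*$ with $w^*\in W_I$ and $\operatorname{Inv}(w^*)\subseteq D$, and the reflection steps give a saturated chain from $vw^*$ to $y$. A reflection step taken on the track $m_j$ has time between $\tau_j$ and $\tau_{j+1}$. Its time is therefore the crossing time of the corresponding root. So the labels of this Bruhat chain are crossed roots, in increasing order.

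Prepend the increasing chain of $[v,vw^*]$, whose labels lie in $D$. The result is increasing, so it is $\Gamma$. Hence $w^*=w$ and $u^*=u_0$, and all the steps and their times are those of Step 3.

Finally, $u_0$ was chosen without reference to $m$, and we have just characterised it without reference to $u$. ∎

**Corollary 7.** *In this notation, a triple $(u',f,v)$ lies above $\sigma$ if and only if $u'\ge u_0$. From every state at $\theta=(u,f,v)$ there is exactly one increasing sequence of steps to $\sigma$. In particular, the steps are the covers of $R$, and $R$ is graded by $\operatorname{rk}$.*

*Proof.* The first assertion follows from Proposition 6 and (2).

An increasing sequence consists of deletions followed by a deletion-free sequence. By Proposition 6, the deletions must end at $(u_0,f,v)$. The Björner–Wachs theorem for $K(f)$-minimal elements gives exactly one increasing way to get there. Proposition 6 then gives exactly one continuation. ∎

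## 6. Proof of Theorem 1

It remains to show that the increasing chain is lexicographically first.

**Lemma 8.** *Suppose $[\sigma,\theta]$ has length two, and fix a state at $\theta$. For every middle element $a$, the label of $\theta\to a$ is at least the first label of the increasing chain.*

*Proof.* Keep the notation of Section 5. If $u_0<u$, the increasing chain starts with a deletion. Deletion labels precede all other labels, so the claim follows from Corollary 7 and the Björner–Wachs theorem.

Assume $u_0=u$. Then $\theta\to a$ is not a deletion, and $x=uw$ with lengths adding. Put $y_0=vw$. Let $m$ be the track of the state, and use the reflection order built from it. The first time $t_0$ of the increasing chain is the smaller of $\tau_1$ and the crossing time of the first label $\beta_1$ of the increasing chain of $[y_0,y]$. A missing term counts as $+\infty$.

**Case 1: $a\to\sigma$ is not a deletion.** Apply Lemma 4. If $\theta\to a$ is a facet step, then $F(a)\supseteq xe$, so its time is at least $\tau_1$ by Lemma 5.

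If it is a reflection step with time $t$, it gives an atom $y_0s_\beta$ of $[y_0,y]$. Either $t>\tau_1$, or $t$ is the crossing time of $\beta$. In the latter case $\beta_1\preceq\beta$ by Dyer's theorem. Either way $t\ge t_0$.

**Case 2: $a\to\sigma$ is a deletion.** Then $a=(uz,e,y)$, where $z\in W_I$, lengths add in $uz$, and $x\lessdot uz$. Thus
$$z=ws_\gamma\gtrdot w,\qquad\gamma\in\Phi_I^+,\qquad x\gamma>0.$$

Suppose $\theta\to a$ is a facet step, so that $F(a)=xs_\gamma e$. Let $n$ be the normal of $e$ in $f$. By (3), $s_\gamma n-n$ is a nonnegative multiple of $\gamma$. By (T1), $\langle x\gamma,m(0)\rangle<0$. Hence
$$\tau(m,xs_\gamma e)\ge\tau(m,xe)=\tau_1\ge t_0 .$$

Suppose instead that it is a reflection step. Then $e=f$, the root $\gamma$ is late, and
$$y_0\lessdot vz\lessdot y=vzs_\delta\qquad\text{with }\delta>0.$$
The root of the step is $x\delta'$, where $\delta'=s_\gamma\delta$. Since $\langle\kappa_f,\delta'\rangle>0$, the root $\delta'$ is positive and crossed. The time of the step is its crossing time.

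Let $\beta_1\prec\beta_2$ label the increasing chain of $[y_0,y]$. Then
$$s_{\beta_1}s_{\beta_2}=s_\gamma s_\delta=s_{\delta'}s_\gamma .$$
This is a nontrivial rotation, so $\beta_1,\beta_2,\delta',\gamma$ lie in one plane, where $\prec$ is the order by angle. Since $\beta_1\prec\beta_2$ and $\delta'\prec\gamma$, the angles from $\beta_1$ to $\beta_2$ and from $\delta'$ to $\gamma$ both lie in $(0,\pi)$. They define the same rotation, so they are equal. As $\beta_2\prec\gamma$, it follows that $\beta_1\prec\delta'$. ∎

Now fix a state at $\theta$ and any $\sigma<\theta$. Take a lexicographically minimal saturated chain from $\theta$ down to $\sigma$. If two consecutive labels fail to increase, replace those two steps by the increasing chain of that interval of length two. Distinct steps from a state have distinct labels, so by Lemma 8 the new chain is lexicographically smaller. This is a contradiction.

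Every lexicographically minimal chain is therefore increasing, and by Corollary 7 there is only one such chain. This proves dual CL-shellability. The other assertions of Theorem 1 are its standard consequences [BW1, BW2]. ∎

## 7. Proof of Theorem 2

**Lemma 9.** *An interval $[\sigma,\theta]$ of length two has at most two middle elements.*

*Proof.* Keep the notation above, so $x=u_0w$ with lengths adding.

**Case A: $\ell(u)-\ell(u_0)=2$.** Then $\sigma=(u_0,f,v)$. A step other than a deletion shrinks $f$ or lengthens $v$, so only deletions occur. The interval embeds in the Bruhat interval $[u_0,u]$, which has two middle elements.

**Case B: $u_0=u$.** No first step is a deletion. Put $y_0=vw$.

* If $\dim f-\dim e=2$, a middle element is determined by a face strictly between $xe$ and $xf$. There are two such faces.
* If $\dim f-\dim e=1$, then $y=y_0s_\beta$. There are three candidates for the first step. One is the facet step to $xe$. Another is the reflection step with root $x\beta$, which requires $\beta\notin\Phi_I$. The last is a facet step to $(uz,e,y)$ with $vz=y$, followed by a deletion, which requires $\beta\in\Phi_I$. At most two of these occur.
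* If $e=f$, each middle element is determined by a middle element of $[y_0,y]$. In Case 1 of Lemma 8 this is the element $y_1\notin vW_I$ of Lemma 4. In Case 2 it is $vz\in vW_I$.

**Case C: $u_0\lessdot u$.** The only middle element reached by a deletion is $(u_0,f,v)$, and its step to $\sigma$ is not a deletion. So either $y=vw$, or $vw\lessdot y\notin vW_I$. By Lemma 3(b), $vw$ is the greatest element of $vW_I\cap[v,y]$. Let $a$ be another middle element.

Suppose $a\to\sigma$ is a deletion. Then $a=(uz,e,y)$ with $z\in W_I$, $vz\le y$ and $\ell(z)=\ell(w)$. Hence $z=w$. So $a$ is determined, and $uw>x$.

Suppose it is not a deletion. By Lemma 4, $x=uw'$ with $w'\in W_I$, $\ell(w')=\ell(w)-1$ and $vw'\le y$. Hence $w'=ws_\beta\lessdot w$, where $\beta\in\operatorname{Inv}(w)\subseteq\operatorname{Inv}(x)$. Then $uw=xs_\beta<x$, so this possibility excludes the previous one. Again $a$ is determined:

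* If $e\ne f$, then $y=vw's_\beta$ with $\beta\in\Phi_I$. So $\theta\to a$ must be the facet step to $xe$.
* If $e=f$, then $a$ corresponds under Lemma 4 to the middle element of $[vw',y]$ other than $vw$. ∎

By Theorem 1, the order complex of $(\sigma,\theta)$ is pure and shellable. By Lemma 9, each of its faces of codimension one lies in at most two facets. Danaraj and Klee [DK] proved that such a complex is a PL sphere if every such face lies in exactly two facets, and is a PL ball otherwise. The first alternative holds exactly when all subintervals of length two have four elements. Since $\mu(\sigma,\theta)$ is the reduced Euler characteristic of this complex, Theorem 2 follows. ∎
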